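\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\WT}{\widetilde\theta}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Coeff}{Coeff}
\DeclareMathOperator*{\Res}{Res}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Rationality of Verlinde-type series]
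{A short proof of the rationality of Verlinde-type series for rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^X_\omega(c_1,d)$ be the moduli space of $\omega$-semistable rank $2$
sheaves with $4c_2-c_1^2=d$ on a surface $X$, and let $\mu(L)$ be the
determinant line bundle of $L\in\Pic(X)$. For $\PP^2$, its blowups and
$\PP^1\times\PP^1$, G\"ottsche proved that
$\sum_d\chi(M^X_\omega(c_1,d),\mu(L))\Lambda^d$ is a rational function whose
denominator is a power of $1-\Lambda^4$. We deduce this in a few pages from
the wallcrossing formula, without evaluating any generating function. The
proof applies to every rational surface and every polarization with
$\<\omega,K_X\><0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a nonsingular projective rational surface over $\C$ and $\omega$ an
ample class. We write $M^X_\omega(c_1,d)$ for the moduli space of
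$\omega$-semistable torsion-free sheaves of rank $2$ with first Chern class
$c_1$ and $4c_2-c_1^2=d$. A line bundle $L$ on $X$ with $\<c_1,L\>$ even gives
a determinant line bundle $\mu(L)$ on this space. Its Euler characteristics are
the $K$-theoretic Donaldson invariants of \cite{GNY}, which are the
counterparts for surfaces of the Verlinde numbers of curves. We study the series
$$\chi^{X,\omega}_{c_1}(L):=\sum_{d>0}\chi(M^X_\omega(c_1,d),\mu(L))\Lambda^d.$$
When $\omega$ is on a wall, each coefficient is averaged over the adjacent
chambers (Definition~\ref{defchi}).

\begin{Notation}
For Laurent series $f,g$ in $\Lambda$, the relation $f\equiv g$ means that
$f-g$ is a Laurent polynomial.
\end{Notation}

\begin{Theorem}\label{main}
Let $X$ be a rational surface, $c_1\in H^2(X,\Z)$ and $L\in\Pic(X)$ with
$\<c_1,L\>$ even. There are $P\in\Lambda^{-c_1^2}\Z[\Lambda^{\pm4}]$ and
$l\in\Z_{\ge0}$ such that
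$$\chi^{X,\omega}_{c_1}(L)\equiv\frac{P(\Lambda)}{(1-\Lambda^4)^l}$$
for all ample classes $\omega$ with $\<\omega,K_X\><0$. In particular, the
series for two such classes differ by a polynomial. It lies in $\Z[\Lambda]$
if neither class is on a wall.
\end{Theorem}

This contains the main theorem of G\"ottsche's paper \cite[Thm.~1.2]{G}. There
$X$ is $\PP^2$, $\PP^1\times\PP^1$ or the blowup of $\PP^2$ in $n$ points, and
in the last case $\omega=H-\sum a_iE_i$ with $|a_i|<1/\sqrt n$. (The
integrality statement of \cite{G} must also be read for classes off the walls,
see Remark~\ref{half}.) Special line bundles had been treated before by
G\"ottsche and Yuan \cite{GY}. Later work includes conjectural formulas for
surfaces with $p_g>0$ \cite{GKW} and a derivation of the invariants from path
integrals \cite{KMMTZ}. Like the proof in \cite{G}, ours gives an algorithm for
$P$ and $l$. We do not repeat the computer calculations tabulated in \cite{G},
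and our exponent $l$ is far from minimal.

\medskip
{\bf Approach.}
We use two results of G\"ottsche, Nakajima and Yoshioka \cite{GNY}, which are
also the starting point of \cite{G}: the wallcrossing formula
(Theorem~\ref{wall}) and the invariance of the Euler characteristics under
pullback to a blowup (Theorem~\ref{pull}). Apart from these and classical
facts on surfaces and theta functions, everything is proved below.

From \cite{G} we take the idea of expressing
$(1-\Lambda^4)^l\chi^{X,\omega}_{c_1}(L)$ as a linear combination of
generating functions of blowups of $X$. In \cite{G} this leads to line bundles
of degree $0$ and $1$ on the fibres of a ruling. Their generating functions,
with arbitrary powers of a point class inserted, then have to be computed. This
requires the modularity of indefinite theta functions \cite[\S5]{G} and
recursions obtained from theta identities at division points \cite[\S7]{G}.

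Our main point is that the blowups can be chosen so that nothing is left to
compute. If $c_1$ has odd degree on the fibres of a ruling and $L$ has degree
$-1$, $-2$ or $-3$, then only finitely many walls contribute, and the
generating function is a polynomial (Proposition~\ref{van}). One instance of
this is used in \cite[\S7]{G} to start an induction. We show that
$(1-\Lambda^4)^l\chi^{X,\omega}_{c_1}(L)$ is, up to $\equiv$, a combination of
such polynomials alone. The coefficients come from a short induction with
Jacobi's addition formulas (Lemma~\ref{ideal}). This replaces the proofs in
\cite[\S6]{G} that the blowup functions are polynomials in two variables and
that their common zeros lie over $\Lambda^4=1$. Invariants with point class
are not needed.

The degree bound of Lemma~\ref{deg}, the functions $R_n,S_n$ with their
recursions, and the factorization behind Proposition~\ref{blow} are due to
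\cite{GY}; we include short proofs. Summing wallcrossing terms from a ruling,
and comparing different rulings, goes back to \cite{EG} and \cite{GZ} for the
usual Donaldson invariants. Blowup formulas in terms of elliptic functions go
back to Fintushel and Stern \cite{FS}.

\section{Background material}

Throughout, $X$ is a rational surface and $c_1,L\in\Pic(X)=H^2(X,\Z)$ have
even intersection number $\<c_1,L\>$. Classes are identified with their
pullbacks to blowups of $X$.

\subsection{Walls}
A class $\xi\in c_1+2H^2(X,\Z)$ with $\xi^2<0$ is of {\it type} $(c_1)$. It is
of {\it type} $(c_1,d)$ if also $-\xi^2\le d$. The hyperplane
$\xi^\perp\subset H^2(X,\R)$ is then a {\it wall} of the same type. The walls
of type $(c_1,d)$ divide the ample cone into {\it chambers}, on each of which
$M^X_\omega(c_1,d)$ is constant.

\begin{Lemma}\label{fin}
Let $B\subset H^2(X,\R)$ be a compact set of classes of positive square, and
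let $\lambda\in H^2(X,\R)$, $C\in\R$. Only finitely many $\xi\in H^2(X,\Z)$
are orthogonal to some element of $B$ and satisfy
$-\xi^2\le|\<\xi,\lambda\>|+C$.
\end{Lemma}

\begin{proof}
Fix a norm on $H^2(X,\R)$. The unit vectors orthogonal to some element of $B$
form a compact set, and they have negative square by the Hodge index theorem.
So $-\xi^2\ge c\|\xi\|^2$ for a constant $c>0$, and the inequality bounds
$\|\xi\|$.
\end{proof}

The case $\lambda=0$ shows that the walls of type $(c_1,d)$ are locally finite
near every class of positive square.

We call $\omega\in H^2(X,\R)$ {\it admissible} if it is nef, $\omega^2>0$ and
$\<\omega,K_X\><0$. We call it {\it generic} if it is on no wall of type
$(c_1)$. The admissible classes form a convex set, in which the generic ample
ones are dense. They stay admissible on blowups of $X$.

\subsection{$K$-theoretic Donaldson invariants}
Let $\eta$ be an ample divisor in a chamber of type $(c_1,d)$. Then $\mu(L)$
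is the determinant line bundle on $M^X_\eta(c_1,d)$ of the class
$$v(L)=1-L^{-1}+\tfrac12\<L,L+K_X-c_1\>[\oo_x]\in K(X).$$
On the base $S$ of a family $\E$ of semistable sheaves it pulls back to
$\det(p_{S!}(\E\otimes v(L)))^{-1}$; see \cite[\S\S1.1--1.2]{GNY} and
\cite[Chap.~8]{HL}. The moduli space is empty unless $4$ divides $d+c_1^2$.

\begin{Definition}\label{defchi}
Let $\omega$ be admissible. A chamber is {\it adjacent} to $\omega$ if its
closure contains $\omega$. For $d>0$, the coefficient of $\Lambda^d$ in
$\chi^{X,\omega}_{c_1}(L)\in\Lambda\Q[[\Lambda]]$ is the average of
$\chi(M^X_\eta(c_1,d),\mu(L))$ over the chambers of type $(c_1,d)$ adjacent to
$\omega$, with one $\eta$ chosen in each.
\end{Definition}

There are finitely many such chambers, and exactly one if $\omega$ is generic.
Each of them contains rational admissible classes arbitrarily close to
$\omega$. For $c_1=0$, the papers \cite{G,GY} replace the coefficient of
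$\Lambda^4$ by an Euler characteristic on a blowup plus a constant independent
of $\omega$. This has no effect on Theorem~\ref{main}.

\begin{Theorem}[{\cite[Cor.~1.8]{GNY}, see also \cite[\S2.3]{GY}}]\label{pull}
Let $d>4$ and let $\eta$ be an ample divisor with $\<\eta,K_X\><0$ on no wall
of type $(c_1,d)$. Let $\widehat X$ be the blowup of $X$ in a point, with
exceptional divisor $E$. For small $\epsilon>0$,
\begin{align*}
\chi(M^X_\eta(c_1,d),\mu(L))
&=\chi(M^{\widehat X}_{\eta-\epsilon E}(c_1,d),\mu(L))\\
&=\chi(M^{\widehat X}_{\eta-\epsilon E}(c_1+E,d+1),\mu(L)).
\end{align*}
\end{Theorem}

\section{Wallcrossing formula}

\subsection{Theta functions}
We work in the ring $\RR:=\C[[q,h]]$ and set $y:=e^{h/2}$. Let
\begin{gather*}
\theta_1(h):=\sum_{b\text{ odd}}i^{-b}q^{b^2}y^b,\qquad
\theta_4(h):=\sum_{b\text{ even}}i^{-b}q^{b^2}y^b,\\
\theta_2:=\sum_{b\text{ odd}}q^{b^2},\qquad
\theta_3:=\sum_{b\text{ even}}q^{b^2},\qquad \theta_4:=\theta_4(0),\\
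\WT_4(h):=\frac{\theta_4(h)}{\theta_4},\qquad
\Lambda:=\frac{\theta_1(h)}{\theta_4(h)},\qquad
u:=-\frac{\theta_2^2}{\theta_3^2}-\frac{\theta_3^2}{\theta_2^2},\qquad
u':=q\frac{du}{dq}.
\end{gather*}
In the notation of \cite{WW}, $\theta_j(h)=\vartheta_j(h/2i,q^4)$. We need two
of Jacobi's addition formulas \cite[Chap.~XXI, Misc.\ Ex.~1]{WW}:
\begin{equation}\label{jacobi}
\begin{split}
\theta_4^2\,\theta_4(x+h)\theta_4(x-h)
&=\theta_4(x)^2\theta_4(h)^2-\theta_1(x)^2\theta_1(h)^2,\\
\theta_4^2\,\theta_1(x+h)\theta_1(x-h)
&=\theta_1(x)^2\theta_4(h)^2-\theta_4(x)^2\theta_1(h)^2.
\end{split}
\end{equation}

Let $\UU$ be the set of series $\sum_{k\ge0}g_k(y^2)q^{4k}$, where $g_0=1$ and
$g_k$ is a Laurent polynomial with exponents in $[-k,k]$. This is a subgroup of
$\RR^\times$. We have $u\in-\frac14q^{-2}+q^2\Q[[q^4]]$ and
$$\theta_1(h)=-iq(y-y^{-1})\sum_{n\ge0}(-1)^nq^{4n(n+1)}
(y^{2n}+y^{2n-2}+\dots+y^{-2n}).$$
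Together with the definition of $\theta_4(h)$ this gives
\begin{equation}\label{units}
\theta_4,\quad\WT_4(h),\quad 2q^2u',\quad
\frac{\Lambda}{-iq(y-y^{-1})}\quad\in\ \UU.
\end{equation}
In particular $\Lambda/q$ is $h$ times a unit, so
$\RR=\C[[q,\Lambda/q]]\subset\C((q))[[\Lambda]]$. Taking $q$ and $\Lambda$ as
independent variables, we put $h^*:=\Lambda\,\partial h/\partial\Lambda\in\RR$,
and we let $\Coeff_{q^0}$ act on the coefficient of each power of $\Lambda$.
The coefficient of $q^0\Lambda^d$ vanishes on $q^{d+1}\RR$. Hence
$\Coeff_{q^0}$ commutes with $q$-adically convergent sums in $\RR$.

\subsection{Wallcrossing terms}
Let $\sigma(X)$ denote the signature of $X$. For $\xi$ of type $(c_1)$ put
\begin{equation}\label{Delta}
\Delta^X_\xi(L):=2i^{\<\xi,K_X\>}\Lambda^2q^{-\xi^2}y^{\<\xi,L-K_X\>}
\WT_4(h)^{(L-K_X)^2}\theta_4^{\sigma(X)}u'h^*\ \in\ q^{-\xi^2}\RR,
\end{equation}
$$\delta^X_\xi(L)=\sum_d\delta^X_{\xi,d}(L)\Lambda^d
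:=\Coeff_{q^0}\big[\Delta^X_\xi(L)\big].$$
The following is the main result of \cite{GNY} (Prop.~2.11 and \S4 there), in
the normalization of \cite[\S3.2]{GY}.

\begin{Theorem}\label{wall}
Let $\eta,\eta'$ be ample divisors with $\<\eta,K_X\><0$ and
$\<\eta',K_X\><0$, on no wall of type $(c_1,d)$. If $c_1$ is divisible by $2$,
assume $d>4$. Then
$$\chi(M^X_\eta(c_1,d),\mu(L))-\chi(M^X_{\eta'}(c_1,d),\mu(L))
=\sum_\xi\delta^X_{\xi,d}(L),$$
summed over the classes $\xi$ of type $(c_1,d)$ with
$\<\xi,\eta\>>0>\<\xi,\eta'\>$.
\end{Theorem}

In \cite{GNY} the walls crossed are required to be {\it good}. This holds here,
since each contains an ample class of negative degree on $K_X$.

\subsection{Polynomiality of the wallcrossing}

\begin{Lemma}\label{deg}
Let $\xi$ be of type $(c_1)$ and $N:=\<\xi,L-K_X\>$. If
$\delta^X_{\xi,d}(L)\ne0$, then $-\xi^2\le d\le\xi^2+2|N|+4$. Thus
$\delta^X_\xi(L)$ is a polynomial, and it is zero unless $-\xi^2\le|N|+2$.
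\end{Lemma}

\begin{proof}
Over the field $\C((q))$, write the coefficient of $\Lambda^d$ as a residue
and change variables, using $h^*d\Lambda/\Lambda=dh$. By \eqref{units},
$$\Coeff_{\Lambda^d}\big[\Delta^X_\xi(L)\big]
=i^{\<\xi,K_X\>+d-2}q^{-\xi^2-d}\Res_{h=0}\frac{y^N\,U\,dh}{(y-y^{-1})^{d-2}}$$
for some $U=\sum g_k(y^2)q^{4k}\in\UU$. So $\delta^X_{\xi,d}(L)=0$ unless
$d+\xi^2=4k$ with $k\in\Z_{\ge0}$. In that case $N+d$ is even, because
$\<\xi,L\>$ and $\xi^2+\<\xi,K_X\>$ are even. With $z=y^2=e^h$ we get
\begin{equation}\label{residue}
\delta^X_{\xi,d}(L)=i^{\<\xi,K_X\>+d-2}\Res_{z=1}
\frac{z^{(N+d-2)/2}g_k(z)}{(z-1)^{d-2}}\,\frac{dz}z.
\end{equation}
The rational function in front of $dz/z$ has order at least
$$\frac{d-2-|N|}2-k=\frac{d-\xi^2-2|N|-4}4$$
at both $0$ and $\infty$. If this is positive, the differential has no pole on
$\PP^1$ other than $z=1$, so its residue there is zero.
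\end{proof}

\begin{Corollary}\label{indep}
Let $\omega,\omega'$ be admissible classes on $X$.
\begin{enumerate}
\item $\chi^{X,\omega}_{c_1}(L)\equiv\chi^{X,\omega'}_{c_1}(L)$.
\item If $\widehat X$ is the blowup of $X$ in a point, with exceptional
divisor $E$, then
$$\chi^{\widehat X,\omega}_{c_1}(L)\equiv\chi^{X,\omega}_{c_1}(L),\qquad
\chi^{\widehat X,\omega}_{c_1+E}(L)\equiv\Lambda\chi^{X,\omega}_{c_1}(L).$$
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Let $B$ be a compact convex neighbourhood of the segment
$[\omega,\omega']$ consisting of classes of positive square. By
Lemmas~\ref{fin} and~\ref{deg}, only finitely many $\xi$ of type $(c_1)$ have
$\xi^\perp\cap B\ne\emptyset$ and $\delta^X_\xi(L)\ne0$. Let $d>4$ exceed the
degrees of these polynomials. Every chamber of type $(c_1,d)$ adjacent to
$\omega$ or $\omega'$ contains a rational admissible point of $B$. By
Theorem~\ref{wall}, all these chambers give the same Euler characteristic.

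(2) By (1), applied to $X$ and $\widehat X$, we may take $\omega$ ample and
generic on $X$. On $\widehat X$, the only possible wall of type $(c_1)$ or
$(c_1+E)$ through $\omega$ is then $E^\perp$, which misses the ample cone. So
there is just one chamber of type $(c_1,d)$ adjacent to $\omega$, and one of
type $(c_1+E,d+1)$. Both contain $\eta-\epsilon E$ for $\eta\in H^2(X,\Q)$
close to $\omega$ and $\epsilon>0$ small. Now apply Theorem~\ref{pull}.
\end{proof}

\section{Vanishing on ruled surfaces}

A {\it ruling} of $X$ is the class $F$ of a fibre of a morphism $X\to\PP^1$
with general fibre $\PP^1$. It is nef, $F^2=0$ and $\<F,K_X\>=-2$. For an
admissible class $\omega$ put
$$W(\omega,F):=\big\{\xi\in c_1+2H^2(X,\Z)\bigm|
\<\xi,\omega\>\ge0>\<\xi,F\>\big\}.$$
Lemma~\ref{fin} does not apply to the segment $[\omega,F]$, because $F^2=0$.
Its conclusion still holds if $\lambda$ has small degree on the fibres.

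\begin{Lemma}\label{finF}
Every $\xi\in W(\omega,F)$ has $\xi^2<0$. If $|\<\lambda,F\>|\le1$ and
$C\in\R$, then only finitely many $\xi\in W(\omega,F)$ satisfy
$-\xi^2\le|\<\xi,\lambda\>|+C$.
\end{Lemma}

\begin{proof}
By the Hodge index theorem $\<\omega,F\>>0$, so we may rescale $\omega$ to get
$\<\omega,F\>=1$. Put $t:=\<\xi,\omega\>\ge0$ and $j:=-\<\xi,F\>\ge1$. Then
$$\xi=tF+j(\omega^2F-\omega)+\nu,$$
where $\nu$ lies in the negative definite space $\{\omega,F\}^\perp$. With
$|\nu|^2:=-\nu^2$ we find
$$-\xi^2=2jt+j^2\omega^2+|\nu|^2>0,\qquad
|\<\xi,\lambda\>|\le t+C'(j+|\nu|),$$
where $C'$ does not depend on $\xi$. As $2jt\ge2t$, the inequality of the lemma
implies
$$t+j^2\omega^2+|\nu|^2\le C'(j+|\nu|)+C.$$
This bounds $j$, $\nu$ and $t$.
\end{proof}

\begin{Proposition}\label{van}
Let $F$ be a ruling with $\<c_1,F\>$ odd, and let $\omega$ be admissible and
generic.
\begin{enumerate}
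\item $\chi^{X,\omega}_{c_1}(L)=\sum_{\xi\in W(\omega,F)}\delta^X_\xi(L)$.
\item If $|\<L-K_X,F\>|\le1$, then $\chi^{X,\omega}_{c_1}(L)$ is a polynomial.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Fix $d>0$. Choose an ample divisor $\eta$ with $\<\eta,K_X\><0$ in the
chamber adjacent to $\omega$. Then $\eta$ and $\omega$ have the same sign on
every class of type $(c_1,d)$. By Lemma~\ref{finF} with $\lambda=0$, only
finitely many classes $\xi$ of type $(c_1,d)$ lie in $W(\eta,F)$. Take a
positive integer $k$ larger than $\<\xi,\eta\>$ for all of them, and put
$\eta':=\eta+kF$. This is ample and $\<\eta',K_X\><0$. For any $\xi$ of type
$(c_1,d)$ the number $\<\xi,F\>$ is odd, hence nonzero, and by the choice of
$k$ the number $\<\xi,\eta'\>$ has the same sign. So Theorem~\ref{wall} and
Lemma~\ref{deg} give
$$\chi(M^X_\eta(c_1,d),\mu(L))-\chi(M^X_{\eta'}(c_1,d),\mu(L))
=\sum_{\xi\in W(\omega,F)}\delta^X_{\xi,d}(L).$$

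It remains to see that $M^X_{\eta'}(c_1,d)$ is empty. The argument is standard
(cf.\ \cite[\S5.3]{HL}). A sheaf $\E$ in this space restricts to
$\oo(a)\oplus\oo(b)$ on the generic fibre, with $a+b$ odd, say $a>b$. Extend
$\oo(a)$ to a saturated subsheaf $\E_1\subset\E$, and put $\E_2:=\E/\E_1$ and
$\xi:=c_1(\E_2)-c_1(\E_1)$. By semistability
$\<\xi,\eta'\>\ge0>\<\xi,F\>$, so $\xi^2<0$ by Lemma~\ref{finF}. Moreover
$d+\xi^2=4(c_2(\E_1)+c_2(\E_2))\ge0$. Thus $\xi$ is of type $(c_1,d)$, which
contradicts the choice of $\eta'$.

(2) By Lemma~\ref{deg}, and Lemma~\ref{finF} with $\lambda=L-K_X$, the sum in
(1) has finitely many nonzero terms, and each is a polynomial.
\end{proof}

\section{Blowup formulas and blowdown formulas}

\subsection{Blowup formulas}
For $n\in\Z$ define elements of $\RR$ by
$$R_n=T_{0,n}:=\frac{\theta_4(nh)}{\theta_4\,\WT_4(h)^{n^2}},\qquad
S_n=T_{1,n}:=\frac{\theta_1(nh)}{\theta_4\,\WT_4(h)^{n^2}}.$$
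Thus $R_0=R_1=1$ and $S_1=\Lambda$. Putting $x=nh$ in \eqref{jacobi} and
dividing by $\theta_4^4\,\WT_4(h)^{2n^2+2}$ gives, for all $n\in\Z$,
\begin{equation}\label{rec}
R_{n+1}R_{n-1}=R_n^2-\Lambda^2S_n^2,\qquad
S_{n+1}S_{n-1}=S_n^2-\Lambda^2R_n^2.
\end{equation}

Suppose that $X$ has a ruling $F$ with $\<c_1,F\>$ odd, and fix a generic
admissible class $\omega$. By Lemma~\ref{finF} with $\lambda=0$, the sum of the
$\Delta^X_\xi(L)$ over $W(\omega,F)$ converges $q$-adically in $\RR$. So we can
define a $\C[\Lambda^{\pm1}]$-linear map
\begin{equation}\label{Phi}
\Phi\colon\RR[\Lambda^{-1}]\to\C((\Lambda)),\qquad
\Phi(f):=\Coeff_{q^0}\Big[f\sum_{\xi\in W(\omega,F)}\Delta^X_\xi(L)\Big].
\end{equation}
Proposition~\ref{van}(1) says that $\Phi(1)=\chi^{X,\omega}_{c_1}(L)$.

\begin{Proposition}\label{blow}
Let $Y$ be the blowup of $X$ in $r$ distinct points, with exceptional divisors
$E_1,\dots,E_r$. Let $\kappa_j\in\{0,1\}$ and $n_j\in\Z$ be such that
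$\sum\kappa_j(n_j-1)$ is even, and put
$$\widehat c_1:=c_1+\sum\kappa_jE_j,\qquad \widehat L:=L-\sum(n_j-1)E_j.$$
Then $\<\widehat c_1,\widehat L\>$ is even, $\omega$ is generic for
$\widehat c_1$, and
$$\chi^{Y,\omega}_{\widehat c_1}(\widehat L)
=\Phi(T_{\kappa_1,n_1}\cdots T_{\kappa_r,n_r}).$$
\end{Proposition}

\begin{proof}
We have $\<\widehat c_1,\widehat L\>=\<c_1,L\>+\sum\kappa_j(n_j-1)$. The
elements of $\widehat c_1+2H^2(Y,\Z)$ are the classes
$\widehat\xi=\xi+\sum b_jE_j$ with $\xi\in c_1+2H^2(X,\Z)$ and
$b_j\in\kappa_j+2\Z$. Here $\xi\ne0$ since $\<\xi,F\>$ is odd, so
$\<\widehat\xi,\omega\>=\<\xi,\omega\>\ne0$. Thus $\omega$ is generic on $Y$.

The class $F$ is also a ruling of $Y$, and $\<\widehat\xi,F\>=\<\xi,F\>$. By
Proposition~\ref{van}(1), $\chi^{Y,\omega}_{\widehat c_1}(\widehat L)$ is
therefore the sum of the $\delta^Y_{\widehat\xi}(\widehat L)$ over all
$\xi\in W(\omega,F)$ and all $b_j\in\kappa_j+2\Z$. Now
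$$K_Y=K_X+\sum E_j,\qquad \widehat L-K_Y=L-K_X-\sum n_jE_j,\qquad
\sigma(Y)=\sigma(X)-r,$$
so \eqref{Delta} gives
$$\Delta^Y_{\widehat\xi}(\widehat L)=\Delta^X_\xi(L)\prod_{j=1}^r
\frac{i^{-b_j}q^{b_j^2}y^{n_jb_j}}{\theta_4\,\WT_4(h)^{n_j^2}}.$$
The sum of the $j$-th factor over $b_j\in\kappa_j+2\Z$ is $T_{\kappa_j,n_j}$.
\end{proof}

\subsection{Blowdown formulas}
Let $A\subset\RR[\Lambda^{-1}]$ be the $\Z[\Lambda^{\pm1}]$-algebra generated by
the squares $R_n^2$ and $S_n^2$ for $n\in\Z$. We use squares so that every
monomial in the generators satisfies the parity condition of
Proposition~\ref{blow}.

\begin{Lemma}\label{ideal}
Let $m\in\Z$, $\kappa\in\{0,1\}$ and $l:=3^{|m|+1}-3$. There are $f,g\in A$
with
$$(1-\Lambda^4)^l=f\,T_{\kappa,m}^2+g\,T_{\kappa,m+1}^2.$$
\end{Lemma}

\begin{proof}
Consider the ideals $J_n:=(R_n^2,S_n^2)$ of $A$ and the elements
$a_n:=R_n^2-\Lambda^2S_n^2$ and $b_n:=S_n^2-\Lambda^2R_n^2$. By their
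definition and by \eqref{rec},
\begin{align*}
(1-\Lambda^4)R_n^2&=a_n+\Lambda^2b_n,& a_n^2&=R_{n-1}^2R_{n+1}^2,\\
(1-\Lambda^4)S_n^2&=b_n+\Lambda^2a_n,& b_n^2&=S_{n-1}^2S_{n+1}^2.
\end{align*}
Therefore
$$(1-\Lambda^4)^3J_n^3\subset(a_n,b_n)^3\subset(a_n^2,b_n^2)
\subset J_{n-1}\cap J_{n+1}.$$
So $(1-\Lambda^4)^e\in J_n$ implies $(1-\Lambda^4)^{3e+3}\in J_{n\pm1}$.
Starting from $1=R_0^2\in J_0$, we get $(1-\Lambda^4)^{l/2}\in J_m$ by
induction on $|m|$.

In $A/(R_m^2,R_{m+1}^2)$ we have $\Lambda^4S_m^4=a_m^2=0$. As $\Lambda$ is
invertible, this shows $J_m^2\subset(R_m^2,R_{m+1}^2)$. Using $b_m$ instead of
$a_m$ gives $J_m^2\subset(S_m^2,S_{m+1}^2)$. Hence both ideals contain
$(1-\Lambda^4)^l$.
\end{proof}

\section{Rationality of the generating function}

\subsection{Proof of Theorem~\ref{main}}
It suffices to show that
\begin{equation}\label{goal}
(1-\Lambda^4)^l\chi^{X,\omega}_{c_1}(L)\equiv0\quad\text{for some }l\ge0.
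\end{equation}
Indeed, by Corollary~\ref{indep}(1) this statement does not depend on the
admissible class $\omega$. For generic $\omega$ the series
$\chi^{X,\omega}_{c_1}(L)$ lies in $\Lambda^{-c_1^2}\Z((\Lambda^4))$, so the left
hand side of \eqref{goal} is an element $P$ of
$\Lambda^{-c_1^2}\Z[\Lambda^{\pm4}]$. By Corollary~\ref{indep}(1) again, the
same $P$ and $l$ then work for all admissible classes.

\smallskip
{\bf Step 1.} By Corollary~\ref{indep}(2), we may blow up a point of $X$ and
replace $c_1$ by either $c_1$ or $c_1+E$ without affecting \eqref{goal}. Since
$X$ is rational, we may thus assume that there is a birational morphism
$X\to\PP^2$. (For $\PP^1\times\PP^1$ this takes one blowup.) Let $H$ be the
pullback of a line, and let $X^\circ\subset X$ be the complement of the
contracted curves. If $E$ is the exceptional divisor over a point of $X^\circ$,
then $H-E$ is a ruling, given by the lines through that point. One of $c_1$ and
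$c_1+E$ has odd degree on it. So after one more blowup we may also assume that
$X$ has a ruling $F$ with $\<c_1,F\>$ odd. Choose a generic admissible $\omega$
and define $\Phi$ by \eqref{Phi}.

\smallskip
{\bf Step 2.} Put $m:=\<L-K_X,H\>$, and choose $\kappa\in\{0,1\}$ so that
$\<c_1,H\>+\kappa$ is odd. We claim that
\begin{equation}\label{claim}
\Phi(f\,T_{\kappa,n}^2)\equiv0\qquad\text{for all }f\in A\text{ and }
n\in\{m,m+1\}.
\end{equation}
By linearity we may assume that $f$ is a monomial in the generators of $A$.
Then $f\,T_{\kappa,n}^2=T_{\kappa_1,n_1}\cdots T_{\kappa_r,n_r}$, where
$(\kappa_1,n_1)=(\kappa,n)$ and the factors occur in equal pairs. Let $Y$ be the
blowup of $X$ in $r$ distinct points of $X^\circ$. By Proposition~\ref{blow},
$$\Phi(f\,T_{\kappa,n}^2)=\chi^{Y,\omega}_{\widehat c_1}(\widehat L).$$
The surface $Y$ has a second ruling $G:=H-E_1$, for which
$$\<\widehat c_1,G\>=\<c_1,H\>+\kappa\ \text{ is odd},\qquad
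\<\widehat L-K_Y,G\>=m-n\in\{0,-1\}.$$
So Proposition~\ref{van}(2), applied to $G$, proves \eqref{claim}.

\smallskip
{\bf Step 3.} With $l,f,g$ as in Lemma~\ref{ideal}, we obtain
$$(1-\Lambda^4)^l\chi^{X,\omega}_{c_1}(L)=\Phi\big((1-\Lambda^4)^l\big)
=\Phi(f\,T_{\kappa,m}^2)+\Phi(g\,T_{\kappa,m+1}^2)\equiv0.$$
This proves \eqref{goal} and Theorem~\ref{main}.\qed

\subsection{Explicit computations}
The proof is constructive. The induction in Lemma~\ref{ideal} produces $f$ and
$g$. Each of their monomials contributes a finite sum of wallcrossing terms,
over classes bounded as in Lemma~\ref{finF}, and each term is given by
\eqref{residue}. Changing $\omega$ adds another finite sum of this kind.

As an illustration take $\PP^2$ with $c_1=H$ and $L=0$. In Step~1 we pass to the
blowup $X$ of $\PP^2$ in one point, where $\omega=H$ is generic. We have $m=3$
and $\kappa=0$. The argument of Step~2 also applies to $n=m-1=2$, and
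$R_2=1-\Lambda^4$ by \eqref{rec}. So a single further blowup $Y$ is enough:
$$(1-\Lambda^4)\chi^{X,H}_H(0)=\Phi(R_2)=\chi^{Y,H}_H(-E_1).$$
We compute the right hand side with the ruling $H-E_1$. The point blown up in
Step~1 then only contributes the factor $R_1=1$. What remains is the sum over
$\xi=aH-bE_1$ with $a$ odd, $b$ even and $0<a<b$. The condition
$b^2-a^2\le|3a-2b|+2$ of Lemma~\ref{deg} leaves only $\xi=H-2E_1$, and the same
lemma forces $d=3$. By \eqref{residue} this wall contributes $\Lambda^3$.
Therefore
$$\chi^{\PP^2,H}_H(0)\equiv\frac{\Lambda^3}{1-\Lambda^4}.$$

\begin{Remark}\label{half}
On the blowup of $\PP^2$ in one point, with $c_1=H$ and $L=0$, formula
\eqref{residue} shows in the same way that the coefficient of $\Lambda^3$ jumps
by $1$ across the wall $(H-2E)^\perp$. For $\omega=H-\frac12E$ the average thus
differs from the neighbouring values by $\frac12$. So the last assertion of
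Theorem~\ref{main} does not extend to classes on walls.
\end{Remark}

\end{document}
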